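\documentclass[twocolumn,english,aps,prl]{revtex4}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\newcommand{\erfi}{\operatorname{erfi}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\cR}{\mathcal{R}}

\begin{document}

\title{Optimal signatures for generalized macroscopic superpositions}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We determine exactly when the distribution of a pointer measurement and the
variance of its conjugate confirm coherence between two separated regions of
outcome. The answer is one closed-form inequality: a violation proves the
coherence and bounds its amount, while all other data are reproduced by an
explicit mixture. We also give a complete family of criteria for coherence at
an unspecified location, and optimal criteria for bipartite and spin systems.
For Gaussian states the purity threshold of the Cavalcanti--Reid test
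disappears, and the superposition size confirmed by squeezing alone increases
by a factor $\pi$.
\end{abstract}
\maketitle

Schr\"odinger's cat \cite{sch} is a superposition of two states that a
measurement can tell apart on a macroscopic scale. Squeezed light and spin
ensembles give instead a broad spread of outcomes, and one must ask whether
distant parts of that spread are coherent with each other \cite{rmp}. The
same spread could come from a mixture of narrow wave packets.

Cavalcanti and Reid \cite{cr06} turned this question into a test. From the
distribution $P(x)$ of a pointer measurement and the variance $\Delta^2p$ of
its conjugate, they formed an inequality whose violation confirms coherence
between two specified regions a distance $S$ apart. In units where
$\Delta x\Delta p\geq1$, it reaches at best $S\approx0.5\Delta x$ for Gaussian
states, and it detects nothing once $\Delta x\Delta p$ exceeds about $1.6$.
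Marquardt \emph{et al.}\ \cite{marq} used it to confirm $S=0.83$. A later
criterion \cite{cr08} leaves the location of the regions open and confirms any
$S<2/\Delta p$; it has an analogue for spin squeezing \cite{opan}. The quantum
Fisher information $\mathcal F$, now widely used to quantify macroscopic
coherence \cite{rmp,yadin}, leads to the same threshold, because
$\mathcal F\geq4/\Delta^2p$ \cite{fsg} while $\mathcal F\leq S^2$ for mixtures
of states of range $S$. All of these are sufficient conditions. They leave
open how much coherence the data really imply.

In this paper we settle that question. We derive an inequality that is
necessary and sufficient for $P(x)$ and $\Delta^2p$ to be compatible with an
absence of coherence between two given regions, so that no criterion using
these data can be stronger. A violation also bounds the off-diagonal matrix
elements and the probability of the superposition. We then obtain necessary
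and sufficient conditions for an unspecified location, for bipartite systems
and for spins, and apply the results to spin-entangled and Gaussian states.

We consider a system $A$ with pointer observable $x$ and conjugate
$p=-2i\,d/dx$. The outcomes are divided into the regions $x\leq a$, $a<x<b$
and $x\geq b$, with $S=b-a>0$. Following Ref.~\cite{cr06}, a
\emph{generalized macroscopic superposition} is a state
\begin{equation}
c_-\psi_-+c_0\psi_0+c_+\psi_+,\qquad c_-c_+\neq0,
\label{eq:sup}
\end{equation}
where $\psi_-$, $\psi_0$, $\psi_+$ are confined to the respective regions and
$S$ is large. A density operator $\rho$ has an expansion into pure states that
avoids (\ref{eq:sup}) exactly when it has the form
\begin{equation}
\rho_{mix}=P_L\rho_L+P_R\rho_R,
\label{eq:mix}
\end{equation}
with $\rho_L$ confined to $x<b$, $\rho_R$ confined to $x>a$, and probabilities
$P_L+P_R=1$.

We assume throughout that $\Delta^2p$ is finite. A momentum kick $e^{ikx/2}$
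changes $\rho(x,x')=\langle x|\rho|x'\rangle$ only by a phase, so we may take
$\langle p\rangle=0$. A random kick, $\pm k$ with equal probabilities, adds
$k^2$ to $\Delta^2p$ and preserves $P(x)$, the zeros of $\rho(x,x')$ and the
form (\ref{eq:mix}). Our task is therefore to find the \emph{smallest}
$\Delta^2p$ among mixtures (\ref{eq:mix}) with a given $P(x)$.

The idea is that $P(x)$ alone already forces a certain amount of momentum
noise. A mixture must have more, since it has to change from $\rho_L$ to
$\rho_R$ within the central region. Both contributions can be found exactly.

Write $\rho=\sum_r|\psi_r\rangle\langle\psi_r|$, with the probabilities
absorbed in the norms, and collect the wave functions into a vector
$\Psi(x)=(\psi_1(x),\psi_2(x),\dots)$. Since $\Delta^2p=4\int\|\Psi'\|^2dx$ is
finite, $\Psi$ is locally absolutely continuous. The scalar product
$\rho(x,x')=(\Psi(x'),\Psi(x))$ and the density $P=\|\Psi\|^2$ are then
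continuous. Where $P>0$ we put $\Psi=\sqrt P\,u$ with $\|u\|=1$. The cross term
in $\|\Psi'\|^2$ vanishes because $\mathrm{Re}\,(u,u')=0$. On the set where
$P=0$, both $\Psi'$ and $(\sqrt P)'$ vanish almost everywhere. Hence
\begin{equation}
\Delta^2p=F+4\int_{P>0}P\,\|u'\|^2dx,
\label{eq:split}
\end{equation}
where $F=4\int[(\sqrt P)']^2dx$ is the classical Fisher information of $P$.
Dropping the last term gives the known relation $\Delta^2p\geq F$
\cite{stam}. To bound that term we define
\begin{equation}
\cR(a,b)=\int_a^b\frac{dx}{P(x)}.
\label{eq:R}
\end{equation}

Suppose first that $P>0$ on $[a,b]$, and define $\alpha\in[0,\pi/2]$ by
$\cos\alpha=|\rho(a,b)|/\sqrt{P(a)P(b)}$. The curve $u(x)$ lies on the unit
sphere, and the great-circle distance between its ends is
$\arccos\mathrm{Re}\,(u(a),u(b))\geq\alpha$. Its length is at least this
distance, so the Cauchy--Schwarz inequality gives
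\begin{equation}
\alpha^2\leq\Big(\int_a^b\|u'\|\,dx\Big)^2
\leq\cR(a,b)\int_a^bP\,\|u'\|^2dx.
\end{equation}
Every such state therefore satisfies
\begin{equation}
\Delta^2p\geq F+\frac{4\alpha^2}{\cR(a,b)}.
\label{eq:angle}
\end{equation}
Equality is attained, for each $P$ and $\alpha$, by the two-component state
\begin{equation}
\Psi=\sqrt P\,(\cos\theta,\sin\theta),\qquad
\theta(x)=\alpha\,\frac{\cR(a,x)}{\cR(a,b)},
\label{eq:opt}
\end{equation}
where we set $\theta=0$ for $x\leq a$ and $\theta=\alpha$ for $x\geq b$.
Indeed $\Psi$ is real, so that $\langle p\rangle=0$, and
$\int P\theta'^2dx=\alpha^2/\cR(a,b)$.

For the mixture (\ref{eq:mix}), continuity makes each component wave function
vanish at $a$ or at $b$. Thus $\rho(a,b)=0$ and $\alpha=\pi/2$. Conversely,
(\ref{eq:opt}) with $\alpha=\pi/2$ is a mixture (\ref{eq:mix}), since its
first component vanishes for $x\geq b$ and its second for $x\leq a$.

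Suppose next that $P(x_0)=0$ for some $x_0\in[a,b]$. The Cauchy--Schwarz
inequality gives $P(x)\leq F|x-x_0|/4$, so $\cR(a,b)=\infty$. Cutting
$\sqrt P$ into two wave functions at $x_0$ produces a mixture (\ref{eq:mix})
with $\Delta^2p=F$, the least value that (\ref{eq:split}) allows. In both
cases random kicks supply all larger variances. We have proved our main
result.

\textbf{Theorem 1}: Every mixture (\ref{eq:mix}) satisfies
\begin{equation}
\Delta^2p\;\geq\;F+\pi^2\Big[\int_a^b\frac{dx}{P(x)}\Big]^{-1}.
\label{eq:main}
\end{equation}
Conversely, any probability density $P(x)$ and finite value $\Delta^2p$ that
satisfy (\ref{eq:main}) are reproduced by a mixture (\ref{eq:mix}).

By the converse, data that violate any valid inequality on $P(x)$ and
$\Delta^2p$ for the mixture (\ref{eq:mix}), including the binned inequalities
of Refs.~\cite{cr06,cr08}, also violate (\ref{eq:main}). The ingredients of
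the proof have precedents elsewhere. For the state (\ref{eq:opt}),
Eq.~(\ref{eq:split}) is the IMS localization formula \cite{ims}. The integral
(\ref{eq:R}) arises from the same minimization in Leggett's bound on the
superfluid fraction \cite{legg70}, and the comparison of a curve with a great
circle is familiar from quantum speed limits \cite{aa}.

\textbf{Theorem 2}: For any state and any $x<x'$,
\begin{align}
|\rho(x,x')|&\geq\sqrt{P(x)P(x')}\,\cos\Theta(x,x'),\label{eq:coh}\\
\Theta(x,x')&=\tfrac12\min\Big\{\pi,\sqrt{(\Delta^2p-F)\,\cR(x,x')}\Big\},
\nonumber
\end{align}
where $\Theta=\pi/2$ if $\cR=\infty$. For each pair $x,x'$, some state with
the given $P$ and $\Delta^2p$ attains the bound. Now choose the origin so that
$b=-a=S/2$, and let
\begin{equation}
C=2\int_{S/2}^\infty\sqrt{P(x)P(-x)}\,\cos\Theta(-x,x)\,dx.
\label{eq:C}
\end{equation}
In every expansion of $\rho$ the superpositions (\ref{eq:sup}) have total
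probability at least $C$, and $\|\rho-\rho_{mix}\|_1\geq C$ for every mixture
(\ref{eq:mix}). Moreover $C>0$ exactly when (\ref{eq:main}) is violated.

The first part is (\ref{eq:angle}) solved for $\alpha$, with equality supplied
by (\ref{eq:opt}) or, when $\Theta=\pi/2$, by Theorem 1. The second part is
proved in note \cite{proofC}.

We next leave the location of the regions open. Say that $\rho$ has
\emph{coherence range at most} $S$ if $\rho(x,x')=0$ whenever
$|x-x'|\geq S$. This is the absence of generalized $S$-scopic coherence in the
sense of Ref.~\cite{cr08}, and it includes every mixture of wave packets
confined to intervals of length $S$. Call a positive function $h(x)$
\emph{admissible} if $h'$ is locally absolutely continuous, if
$\int_c^{c+S}h\,dx\leq\pi$ for all $c$, and if the function
\begin{equation}
V_h=4h^2+2h''/h-3(h'/h)^2
\label{eq:Vh}
\end{equation}
is bounded.

\textbf{Theorem 3}: A state with coherence range at most $S$ satisfies
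\begin{equation}
\Delta^2p\geq\int P(x)V_h(x)\,dx
\label{eq:family}
\end{equation}
for every admissible $h$. Conversely, any $P(x)$ and finite $\Delta^2p$ that
satisfy all the inequalities (\ref{eq:family}) are reproduced by such a state.
The choice $h=\pi/S$ gives
\begin{equation}
\Delta p\geq2\pi/S.
\label{eq:box}
\end{equation}

The proof is in notes \cite{lemma,proof3a,proof3b}. Inequality (\ref{eq:box})
improves the bound $\Delta p\geq2/S$ of Ref.~\cite{cr08} by a factor $\pi$.
The constant is best possible, since the ground state of a box of length $S$
attains it. This special case also follows from Bohman's bound on the variance
of a distribution whose characteristic function has bounded support
\cite{bohman}. The other members of the family make use of $P(x)$, and
together they exhaust what it can tell us.

\textbf{Theorem 4}: Let $A$ be part of a composite system $AB$, and let
$\Delta_{inf}^2p=\Delta^2(p-f^B)$, where $f^B$ is any observable of $B$. Then
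Theorems 1 and 3, with their converses, and the statements about $C$ in
Theorem 2 hold for the composite state when $\Delta^2p$ is replaced by
$\Delta_{inf}^2p$.

Here $\rho_L$ and $\rho_R$ are states of $AB$, and $\rho(x,x')$ is an operator
on $B$. The best choice of $f^B$ for a given measurement on $B$ is the
conditional mean of $p$, as in Ref.~\cite{cr08}. For the proof, let
$U=e^{-ixf^B/2}$, which commutes with $x$ and gives $U^\dagger pU=p-f^B$. The
state $\tilde\rho=\Tr_B(U\rho U^\dagger)$ of $A$ has pointer distribution
$P(x)$ and momentum variance $\Delta_{inf}^2p$. The map $\rho\mapsto\tilde\rho$
preserves confinement to a region and zeros of $\rho(x,x')$, and it cannot
increase trace distances. The bounds for $\tilde\rho$ therefore apply to
$\rho$. For the converses, take the state $\sigma$ of $A$ provided by
Theorem 1 or 3 and form $U^\dagger(\sigma\otimes\rho_B)U$ with any $\rho_B$.

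For spins we take the pointer to be $J_z$. We use a finite orthonormal basis
$|m;n\rangle$, where $m$ is the outcome of $J_z$ and $n$ collects the other
quantum numbers. The outer regions are $m\leq a$ and $m\geq b$, where $a<b$
are eigenvalues of $J_z$. The data are the populations $P_{mn}$ and the mean
of a raising operator $K$, defined by $K|m;n\rangle=k_{mn}|m+1;n\rangle$ with
$k_{mn}\geq0$. Put $t_{mn}=k_{mn}\sqrt{P_{mn}P_{m+1,n}}$, with $t_{mn}=0$ if
either basis state is absent. Let $N$ be the set of $n$ for which $t_{mn}>0$
throughout $a\leq m<b$. For $n\in N$ the equation
\begin{equation}
\sum_{m=a}^{b-1}\arcsin(\lambda_n/t_{mn})=\frac\pi2
\label{eq:lambda}
\end{equation}
has a unique solution $\lambda_n$. Indeed its left side increases from $0$ to
at least $\pi/2$ as $\lambda_n$ rises from $0$ to the smallest $t_{mn}$ in the
sum.

\textbf{Theorem 5}: Every mixture (\ref{eq:mix}) satisfies
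\begin{align}
\sum_{m,n}t_{mn}-|\langle K\rangle|
&\geq\sum_{n\in N}\sum_{m=a}^{b-1}
\Big(t_{mn}-\sqrt{t_{mn}^2-\lambda_n^2}\Big)\label{eq:spin}\\
&\geq\sum_{n\in N}\Big[\sum_{m=a}^{b-1}\frac1{t_{mn}}\Big]^{-1}.
\label{eq:spinsimple}
\end{align}
Conversely, any $P_{mn}$ and $\langle K\rangle$ that satisfy (\ref{eq:spin})
are reproduced by a mixture (\ref{eq:mix}).

The proof \cite{proofspin} is a discrete version of that of Theorem 1. A
related idea, that positivity of $\rho$ lets nearest-neighbor coherences bound
distant ones, has been used to certify high-dimensional entanglement
\cite{tiranov}.

We now apply these results to the two examples of Ref.~\cite{cr06}. The first
is the \emph{spin-entangled state}
\begin{equation}
|\psi\rangle=\frac1{\sqrt{2j+1}}\sum_{m=-j}^j|j,m\rangle_A|j,m\rangle_B,
\label{eq:ent}
\end{equation}
for which the spin criterion of Ref.~\cite{cr06} confirms separations up to
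$j$. We take $K=J_+J_+^B$ and $n=m-m^B$. The populations come from a joint
measurement of $J_z$ and $J_z^B$, and
$\mathrm{Re}\langle K\rangle=\langle J_xJ_x^B-J_yJ_y^B\rangle$. We choose the
extreme regions $a=-j$, $b=j$. For any state with the populations of
(\ref{eq:ent}), $t_{m0}=(j-m)(j+m+1)/(2j+1)$. Hence
$\sum_mt_{m0}=2j(j+1)/3$ and $\sum_{m=-j}^{j-1}1/t_{m0}=2H_{2j}$, where
$H_{2j}=\sum_{l=1}^{2j}1/l$. Since
$\langle J_x^2+J_y^2\rangle=2j(j+1)/3$ for each spin, (\ref{eq:spinsimple})
shows that a mixture with these populations obeys
\begin{equation}
\langle(J_x-J_x^B)^2+(J_y+J_y^B)^2\rangle\geq1/H_{2j}.
\end{equation}
The state (\ref{eq:ent}) makes the left side zero. Second moments and
populations thus confirm the largest possible separation, $S=2j$, with a
threshold that falls only as $1/\ln j$. Imperfect populations are covered by
(\ref{eq:spin}) itself.

The second example is a \emph{Gaussian squeezed state}, pure or mixed. We
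write $\nu=\Delta x\Delta p$ for one mode and $\nu=\Delta x\Delta_{inf}p$ for
two, and center the regions on the mean of $x$. Then $F=1/\Delta^2x$ and
$\cR=2\pi\Delta^2x\,\erfi[S/(\sqrt8\Delta x)]$, where
$\erfi z=(2/\sqrt\pi)\int_0^ze^{t^2}dt$. Inequality (\ref{eq:main}) is violated
exactly when $S$ is less than
\begin{equation}
S_{max}=\sqrt8\,\Delta x\;\erfi^{-1}\!\Big[\frac{\pi}{2(\nu^2-1)}\Big].
\label{eq:smax}
\end{equation}
This is positive for every $\nu$, so there is no purity threshold. At
$\nu=1.6$, where the test of Ref.~\cite{cr06} ceases to work,
$S_{max}\approx2.1\Delta x$. That is four times what the earlier test achieves
for a \emph{pure} state. As $\nu\to1$, $S_{max}/\Delta x$ diverges.

\begin{table}
\caption{Separations $S$ that can be confirmed for two squeezed states of
Ref.~\cite{marq}. The third column is the reported experimental result. The
later columns are predictions from the reported squeezing and purity $1/\nu$,
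taking $P(x)$ Gaussian; they are not a reanalysis of the raw data.}
\label{tab}
\begin{ruledtabular}
\begin{tabular}{cccccc}
 & & \multicolumn{2}{c}{Specified regions} & \multicolumn{2}{c}{Any location}\\
Squeezing & Purity & Ref.~\cite{marq} & Eq.~(\ref{eq:smax})
 & $2/\Delta p$ & Eq.~(\ref{eq:box})\\
\hline
5.7 dB & 0.85 & 0.83 & 9.3 & 3.9 & 12.1\\
7.7 dB & 0.66 & 0.40 & 8.7 & 4.9 & 15.2\\
\end{tabular}
\end{ruledtabular}
\end{table}

Table~\ref{tab} evaluates (\ref{eq:smax}) for the states of Ref.~\cite{marq}.
The separation grows by factors of about $11$ and $22$, with no new kind of
measurement. A value of $S$ is best quoted together with $C$, since even the
vacuum has an exponentially small coherence at large separations. For the
first state in the table, (\ref{eq:C}) gives $C>0.15$ at $S=4$ \cite{numC}. For
Gaussian data $C$ depends only on $\nu$ and $S/\Delta x$, so squeezing at fixed
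purity increases $S$ at fixed $C$.

An experiment need neither estimate $F$ and $\cR$ from a histogram nor assume
that the state is Gaussian. Let $\chi(x)$ equal $1$ for $|x|<S/2$ and $0$
otherwise. For any $s>0$, every mixture (\ref{eq:mix}) with $b=-a=S/2$
satisfies \cite{prooflin}
\begin{equation}
s^2\Delta^2p+\frac{\langle x^2\rangle}{s^2}\geq
2+\frac{\pi\,\langle\chi(x)\,e^{x^2/s^2}\rangle}{2\erfi^2[S/(\sqrt8\,s)]}.
\label{eq:lin}
\end{equation}
Only second moments and the mean of one bounded function appear. If $P(x)$
happens to be the centered Gaussian of variance $s^2$, (\ref{eq:lin})
coincides with (\ref{eq:main}) and confirms the full range (\ref{eq:smax}).

In summary, we have found the exact boundary between the statistics $P(x)$,
$\Delta^2p$ that require a generalized macroscopic superposition and those
that do not. It is given in closed form for specified regions, and by a
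complete family of inequalities for an unspecified location.

Optimality refers to the stated data, and further information can reveal more.
For instance, the Fourier transform of the full momentum distribution gives
$\int\rho(x+S,x)\,dx$, which is better suited to a cat state with an almost
empty central region. Our proofs also use the Hilbert-space description of $x$
and $p$, whereas the inequalities of Refs.~\cite{cr06,cr08} need only an
uncertainty relation for each component. A violation therefore excludes
mixtures of \emph{quantum} states of limited range. Like the earlier tests, it
does not exclude every macrorealistic theory in the sense of Leggett and Garg
\cite{lg}.

\end{document}
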